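\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\def\ZZ{{\mathbb Z}}
\def\S{{\mathbf S}}

\begin{document}

\title{Double branched covers of Heegaard genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the orientation-preserving involutions of closed hyperbolic
$3$-manifolds of Heegaard genus two. This yields a description of all
$\pi$-hyperbolic knots, and of all tunnel number one knots, whose double
branched covers have genus two, and answers a question of Jang and Paoluzzi.
\end{abstract}

\section{Introduction}
\label{s:intro}

Let $M(K,2)$ denote the double cover of $\S^3$ branched along a knot $K$. The
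knot is \emph{$\pi$-hyperbolic} if $M(K,2)$ is hyperbolic, and a \emph{$2$-twin}
of $K$ is an inequivalent knot with the same cover (see \cite{P} for a recent
survey). By a classical theorem of Birman and Hilden \cite{BH} and Viro
\cite{V}, every closed orientable $3$-manifold of Heegaard genus two is the
double branched cover of a $3$-bridge link. The same manifold may, however,
cover knots of a quite different kind. For instance, $M(K,2)$ has genus at most
two whenever $K$ is a \emph{$(1,1)$-knot}, that is, has a $1$-bridge position
with respect to a Heegaard torus, and the bridge index of such knots is
unbounded. Jang and Paoluzzi \cite{JP} used this to find $2$-twins of tunnel
number one knots. They showed that the cover of a tunnel number one knot has
genus at most three, and asked whether it can have genus two when the knot is
not $(1,1)$.

Behind their question lies the converse problem to the theorem of Birman,
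Hilden and Viro: which knots have a double branched cover of genus two? The
difficulty is that the covering involution need not preserve any Heegaard
surface of genus two. We solve the problem for hyperbolic covers by finding all
involutions of these manifolds.

A curve on a Heegaard surface is \emph{doubly primitive} if each handlebody has
a meridian disc meeting it exactly once. If $s$ and $s_0$ are involutions of $M$
and $M_0$, we say that $(M,s)$ is obtained from $(M_0,s_0)$ by \emph{equivariant
surgery} on an invariant link $L$ if the exterior of $L$ is equivariantly
diffeomorphic to the exterior of an invariant link in $M$.

\begin{definition}\label{d:types}
An orientation-preserving involution $s$ of $M$ is of \emph{type A, B} or
\emph{C} if $(M,s)$ is obtained from some $(M_0,s_0)$ by equivariant surgery on
a link $L$ of the following kind.
\begin{enumerate}
\item[A.] $s_0$ preserves each handlebody of a genus-two splitting of $M_0$, and
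$L$ consists of two disjoint, non-parallel, doubly primitive curves exchanged by
$s_0$.
\item[B.] $s_0$ exchanges the handlebodies of a genus-two splitting of $M_0$,
and $L$ consists of one or two disjoint, non-parallel, doubly primitive curves,
each invariant under $s_0$.
\item[C.] $M_0=\S^3$, $L$ is a $2$-bridge knot, and $s_0$ exchanges the two
tangles of a $2$-bridge decomposition of $L$.
\end{enumerate}
\end{definition}

\begin{Theorem}\label{t:main}
Let $s$ be an orientation-preserving involution of a closed orientable
hyperbolic $3$-manifold $M$. Then $M$ has Heegaard genus two if and only if $s$
leaves a Heegaard surface of genus two invariant or is of type A, B or C.
\end{Theorem}

No assumption is made on the fixed-point set or on the quotient. To state the
consequence for knots, call a spanning surface \emph{free} if its exterior is a
handlebody.

\begin{Theorem}\label{t:knots}
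The double branched cover of a $\pi$-hyperbolic knot $K$ has Heegaard genus two
if and only if one of the following holds:
\begin{enumerate}
\item[(1)] $K$ is a $3$-bridge knot;
\item[(2)] $K$ is a $(1,1)$-knot;
\item[(3)] $K$ bounds a free once-punctured torus or Klein bottle;
\item[(4)] the covering involution is of type A, B or C.
\end{enumerate}
\end{Theorem}

In particular, this list contains every $2$-twin of a $\pi$-hyperbolic
$3$-bridge knot or $(1,1)$-knot. Remark~\ref{r:downstairs} describes the knots
in (4) from the point of view of the quotient. For tunnel number one knots the
hyperbolicity hypothesis can be dropped.

\begin{Corollary}\label{c:tunnel}
Let $K$ be a tunnel number one knot of bridge index at least $3$. Then $M(K,2)$
has Heegaard genus two if $K$ is a $(1,1)$-knot, or bounds a free
once-punctured Klein bottle, or is $\pi$-hyperbolic with covering involution of
type A, B or C. In all other cases the genus is three. Infinitely many tunnel
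number one knots which are not $(1,1)$ have a cover of genus two.
\end{Corollary}

The last assertion answers \cite[Question 1]{JP}. The knots which prove it were
constructed, for another purpose, by Ram\'irez-Losada and Valdez-S\'anchez
\cite{RV}.

Cases (1)--(3) of Theorem~\ref{t:knots} are those in which some genus-two
surface is invariant. They do not suffice.

\begin{Theorem}\label{t:exotic}
There are infinitely many $\pi$-hyperbolic knots whose double branched covers
have Heegaard genus two, but contain no genus-two Heegaard surface invariant
under the covering involution.
\end{Theorem}

In genus one, the problem solved by Theorem~\ref{t:main} was settled by Hodgson
and Rubinstein \cite{HR}, by comparing a sweepout of a lens space with its image.
Rieck and Rubinstein \cite{RR} developed this method in higher genus. Starting
from a strongly irreducible surface of genus $g$, they built an invariant complex
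of solid tori and surfaces of negative Euler characteristic, and from it an
invariant Heegaard surface of genus at most $8g-7$. We use their general position
statement, and the decomposition in Section~\ref{s:proof} is a complex of the
same sort.

Pairs of genus-two splittings of a manifold were described by Rubinstein and
Scharlemann \cite{RS}, with a correction by Berge and Scharlemann \cite{BS}.
Types A and B are symmetric versions of the ``Dehn-derived'' pairs of \cite{BS}.
These results apply to a surface $\Sigma$ and its image $s\Sigma$, but they move
the two surfaces independently and so lose track of $s$. We follow \cite{RS} in
making two surfaces coincide outside a union of annuli, but the proof of
Theorem~\ref{t:main} does not use their classification. It rests instead on
detecting which complementary regions carry a non-abelian subgroup of $\pi_1(M)$.

We do not treat toroidal manifolds, and we do not determine how the cases of
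Theorem~\ref{t:knots} overlap. The knots of Theorem~\ref{t:exotic} are of type C.

\begin{question}
Does some tunnel number one knot satisfy (4) in Theorem~\ref{t:knots} without
satisfying (2) or (3)?
\end{question}

\bigskip

Section~\ref{s:annuli} collects facts on curves and annuli in genus-two
splittings. In Section~\ref{s:almost} we make a Heegaard surface invariant
outside at most three annuli, and in Section~\ref{s:proof} we analyse these
annuli to prove Theorem~\ref{t:main}. The statements on knots are proved in
Section~\ref{s:knots}.


\section{Curves and annuli in genus-two splittings}
\label{s:annuli}

Throughout, $M$ is a closed orientable hyperbolic $3$-manifold with a Heegaard
splitting $A\cup_\Sigma B$ of genus two. The group $\pi_1(M)$ is torsion-free and
non-abelian. Each of its non-trivial abelian subgroups lies in a unique maximal
cyclic subgroup, which is malnormal. A connected subset of $M$ is \emph{large} if
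its fundamental group has non-abelian image in $\pi_1(M)$.

A \emph{meridian} of a handlebody $H$ is an essential curve of $\partial H$
bounding a disc in $H$. A curve of $\partial H$ is \emph{primitive} if it meets
some meridian exactly once, and is a \emph{power} if it represents a proper
power of a non-trivial element of $\pi_1(H)$. An incompressible annulus is
\emph{essential} if it is not boundary parallel. We use the following standard
facts.

\begin{enumerate}
\item[(F1)] $\Sigma$ is strongly irreducible: a meridian of $A$ cannot be
isotoped off a meridian of $B$ (\cite{CG}, see \cite[Section 1]{RS}).
\item[(F2)] An essential curve of $\Sigma$ which bounds an embedded disc in $M$,
transverse to $\Sigma$, is a meridian of $A$ or of $B$ \cite{S1}.
\item[(F3)] Let $H$ be a handlebody of genus two. A curve of $\partial H$ which
is non-trivial in $H$ misses some meridian if and only if it is primitive or a
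power. A power is always a power of a primitive element of $\pi_1(H)$. It has a
\emph{companion solid torus}, cut off from $H$ by an essential annulus and meeting
$\partial H$ in a neighbourhood of the curve (see \cite[Section 2]{RV}).
\item[(F4)] A non-empty incompressible surface in a handlebody, with no disc or
sphere components, is boundary compressible.
\end{enumerate}

By (F3) and (F4), each boundary curve of an essential annulus in $A$ is primitive
or a power. A primitive element of $\pi_1(A)$ belongs to a generating pair of
$\pi_1(M)$. Hence \emph{curves which are primitive or powers in $A$ or $B$ are
non-trivial in $\pi_1(M)$}.

\begin{Lemma}\label{l:annuli}
Cut $A$ along a family of disjoint incompressible annuli. The result consists of
solid tori and one handlebody $A_0$ of genus two. The handlebody $A_0$ is large,
and it contains every non-annular piece into which $\Sigma$ is cut.
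\end{Lemma}

\begin{proof}
The components are handlebodies other than balls, and their Euler
characteristics add up to $-1$. This gives the first assertion. The boundary of
a solid torus is cut into annuli by homotopically non-trivial curves, which gives
the last.

Discarding the boundary parallel annuli does not change $\pi_1(A_0)$, so we may
assume that all annuli are essential. Their cores are then non-trivial in
$\pi_1(M)$. Suppose that $A_0$ is not large. Then $\pi_1(A)$ is the fundamental
group of a graph of groups whose vertex and edge groups all have non-trivial
cyclic image in $\pi_1(M)$. Along a maximal tree these images lie in one maximal
cyclic subgroup, and by malnormality so do the images of the stable letters. Thus
$\pi_1(M)$ is cyclic, a contradiction.
\end{proof}

\begin{Lemma}\label{l:seifert}
Let $S\subset M$ be a compact connected Seifert fibred submanifold whose
complement is connected and large. Then $S$ is a solid torus, or a non-trivial
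torus knot exterior contained in a ball. In particular, no curve of $\Sigma$ is a
power in both $A$ and $B$.
\end{Lemma}

\begin{proof}
Every torus in $M$ is compressible, so it bounds a solid torus or lies in a ball.
In particular it separates, and $\partial S$ is a single torus. The complement of
$S$ is not a solid torus and does not lie in a ball. So $S$ is a solid torus or a
Seifert fibred knot exterior in a ball.

Suppose that a curve is a power on both sides. The union of its two companion
solid tori is Seifert fibred with two exceptional fibres, and its complement is
large by Lemma~\ref{l:annuli}. Its fibre is non-trivial in $\pi_1(M)$, which
contradicts the first assertion.
\end{proof}

\begin{Lemma}\label{l:three}
Let $c_1,c_2,c_3$ be disjoint, pairwise non-parallel curves on a genus-two
handlebody $H$, each primitive or a power. Assume that a meridian separates $c_1$
from $c_2$. Let $H_1$ be obtained by removing the companion solid tori of $c_1$
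and $c_2$, if there are any. Then $H_1$ is the product of a pair of pants and an
interval, with the $c_i$ as cores of the vertical annuli.
\end{Lemma}

\begin{proof}
The handlebody $H_1$ is the exterior of a trivial $2$-string tangle, with $c_1$
and $c_2$ encircling the strings. The curve $c_3$ lies in a cyclic free factor of
$\pi_1(H)$, hence in one of its subgroup $\pi_1(H_1)$, by Kurosh's theorem. In
particular it is non-separating. Attaching a $2$-handle to $H_1$ along $c_3$
therefore gives the exterior of a knot with a $2$-bridge presentation, whose group
is $\ZZ*\ZZ/k\ZZ$ for some $k\ge1$. This knot must be trivial. So the slope of
$c_3$ on the four-punctured sphere is at distance one from the slope of the
tangle. The tangle is then a $2$-braid between the two discs bounded by $c_3$,
which is the claim.
\end{proof}


\section{Almost invariant Heegaard surfaces}
\label{s:almost}

From now on $s$ is an orientation-preserving involution of $M$, and a prime
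denotes the image under $s$.

\begin{definition}\label{d:almost}
The surface $\Sigma$ is \emph{almost invariant} if it contains a compact
invariant subsurface $\Sigma_0$ such that:
\begin{enumerate}
\item[(i)] each component of $\Sigma_0$ has negative Euler characteristic, and
$\Sigma\setminus\Sigma_0$ consists of $m\ge0$ annuli, none of whose cores is a
meridian of $A$ or $B$;
\item[(ii)] $s$ either preserves the transverse orientation of $\Sigma$ on all of
$\Sigma_0$ or reverses it on all of $\Sigma_0$;
\item[(iii)] in the first case, no component of $\partial\Sigma_0$ is invariant.
\end{enumerate}
\end{definition}

The cores of the annuli are pairwise non-parallel, so $m\le3$. This section
proves the following result.

\begin{Proposition}\label{p:almost}
Every genus-two Heegaard surface of $M$ is isotopic to an almost invariant one.
\end{Proposition}

\subsection{Three lemmas on intersections}

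Let $P\subset\Sigma$ be a compact subsurface. Add to $P$ all discs of $\Sigma$
bounded by components of $\partial P$, and discard the disc components of the
result. Let $e(P)$ be minus the Euler characteristic of what remains. The number
$e(P)$ is monotone under inclusion, and attaching a band to $P$ increases it by at
most $1$. If disjoint curves cut $\Sigma$ into subsurfaces, their values of $e$ add
up to $2$.

\begin{Lemma}\label{l:large}
Let a properly embedded surface $F$ divide $A$ into two possibly disconnected
submanifolds $U$ and $X$. Assume that the fundamental group of each component of
$F$ has cyclic image in $\pi_1(A)$, that no component of $\partial F$ is a meridian
of $A$, and that $e(X\cap\Sigma)\ge1$. Then $X$ has a large component.
\end{Lemma}

\begin{proof}
A compression of $F$ transfers a $2$-handle from one side to the other. It
preserves the hypotheses and cannot create a large component of $X$ if there was
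none. We may thus assume that $F$ consists of spheres, boundary parallel discs and
incompressible annuli. The spheres and discs cut off balls which miss the annuli.
Apply Lemma~\ref{l:annuli} to the annuli. With these balls removed, $A_0$ is a large
component of $U$ or of $X$. It belongs to $X$ because $e(X\cap\Sigma)\ge1$.
\end{proof}

\begin{Lemma}\label{l:small}
Assume that $\Sigma$ is transverse to $\Sigma'$ and that a curve $c$ of
$\Sigma\cap\Sigma'$ is a meridian of $B$. Then no component of $A\cap B'$ is large.
\end{Lemma}

\begin{proof}
By (F2) applied to $\Sigma'$, the curve $c$ is inessential in $\Sigma'$ or is a
meridian of $A'$ or $B'$. If it were a meridian of $A'$, then $c'$ would be a
meridian of $A$ equal to or disjoint from $c$, against (F1). So $c$ bounds a disc
$D\subset B'$, which we take transverse to $\Sigma$.

Among the curves of $D\cap\Sigma$ which are essential in $\Sigma$, including $c$,
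choose one innermost in $D$. Remove the inessential curves inside it by cutting
and pasting. This gives a compressing disc $D_1$ for $\Sigma$, contained in the
union of $D$ and an arbitrarily small neighbourhood of $\Sigma$. By (F1) it lies in
$B$. Any given compact subset of the interior of $B\cap A'$ misses such a disc, and
$B$ cut along $D_1$ consists of solid tori. Hence no component of $B\cap A'$ is
large. Now apply $s$.
\end{proof}

The third lemma will be used for $F=\Sigma$, and in Section~\ref{s:proof} for a
family $F$ of incompressible annuli in an irreducible invariant submanifold.

\begin{Lemma}\label{l:discs}
Assume that $F$ meets $F'$ transversely in closed curves, each of which bounds a
disc in both surfaces or in neither. Then $F$ can be isotoped so that the
inessential curves of $F\cap F'$ disappear, while nothing changes near the
essential ones.
\end{Lemma}

\begin{proof}
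Let $D_1\subset F'$ be an innermost disc and let $D\subset F$ be the disc with the
same boundary. Replace $D$ by a parallel copy $D_2$ of $D_1$, pushed off $F'$ to the
side from which $F\setminus D$ arrives. By irreducibility the new surface is
isotopic to $F$. The disc $D_2$ misses $F'$, and $D_2'$ misses $F$. If
$\partial D$ is not invariant, then $D_1$ and $D_1'$ are disjoint. If it is
invariant, then $D_1'=D$, and $D_2$ and $D_2'$ lie in opposite quadrants along
$\partial D$. In both cases $D_2\cap D_2'=\emptyset$. So we have removed
$\partial D$ and created no new curve, and we conclude by induction.
\end{proof}

\subsection{The sweepout}

Let $h\colon M\to[-1,1]$ be a sweepout by copies $\Sigma_t=h^{-1}(t)$ of $\Sigma$,
with sides $A_t=h^{-1}[-1,t]$ and $B_t=h^{-1}[t,1]$. We identify all the
$\Sigma_t$ with $\Sigma$. By \cite{HR} and \cite[Section 5]{RR}, we can choose $h$
with the following properties. The spines $h^{-1}(\pm1)$ are disjoint from their
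images, and $0$ is a regular value of $h-h\circ s$. The surfaces $\Sigma_t$ and
$\Sigma'_t$ are transverse except at finitely many \emph{critical} levels. At each
of these there is either one non-degenerate tangency, fixed by $s$, or two such
tangencies, exchanged by $s$.

For a non-critical level $t$, put $P_t=\Sigma_t\cap A'_t$. Call $t$ \emph{clean} if
no curve of $\Sigma_t\cap\Sigma'_t$ is a meridian of $A_t$ or $B_t$. At a clean
level, (F2) and symmetry show that each curve is essential in both surfaces or in
neither. Call $t$
\begin{itemize}
\item \emph{low} if some curve is a meridian of $A_t$, or $t$ is clean and
$e(P_t)=0$;
\item \emph{high} if some curve is a meridian of $B_t$, or $t$ is clean and
$e(P_t)=2$;
\item \emph{balanced} if $t$ is clean and $e(P_t)=1$.
\end{itemize}
Levels near $-1$ are low and levels near $1$ are high. So either there is a
balanced level, or some critical level has low levels just below it and high
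levels just above it.

\subsection{A passage from low to high}

Let $t_0$ be such a critical level. Write $t_\pm=t_0\pm\delta$, with $\delta$ small,
and $P_\pm=P_{t_\pm}$. A centre only creates or removes an inessential curve, so the
tangencies at $t_0$ are saddles. Let $N$ be a regular neighbourhood of
$\Sigma_{t_0}\cap\Sigma'_{t_0}$ in $\Sigma_{t_0}$. Let $G$ be the union of the
singular components of this intersection, and $N(G)\subset N$ its neighbourhood.
Each component of $N(G)$ has negative Euler characteristic, and $-\chi(N(G))\le2$
is the number of saddles.

At a saddle we have $d(h\circ s)=\lambda\,dh$ with $\lambda\ne0,1$. At its image,
$\lambda$ is replaced by $\lambda^{-1}$. Let $\varepsilon=\pm1$ be the common sign
of these numbers. To first order, $\Sigma_u\cap A'_v$ contains a band at the saddle
exactly when $v-t_0>\lambda(u-t_0)$. This has the following consequences.

\begin{enumerate}
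\item[(S1)] If $\varepsilon=-1$, then $P_+$ is obtained from $P_-$ by adding a band
at each saddle, and every curve of $\partial N$ is isotopic to a curve of
$\partial P_-$ or $\partial P_+$. If $\varepsilon=1$, one band is added and the
other is removed.
\item[(S2)] Let $u<t_0$ be close to $t_0$, let $\delta$ be much smaller than
$t_0-u$, and let $v\in[t_-,t_+]$. Then $\Sigma_u\cap A'_v$ is isotopic to $P_-$ if
$\varepsilon=-1$, and to $P_-$ with one band added if $\varepsilon=1$. It contains
none of the bands or all of them, so its boundary curves are isotopic to curves of
$\partial N$.
\end{enumerate}

We first show that \emph{$t_-$ and $t_+$ are both clean or both not clean}. Suppose
otherwise. Replacing $h$ by $-h$ if necessary, we may assume that $t_-$ is clean,
that $e(P_-)=0$, and that a curve $c$ at level $t_+$ is a meridian of $B$. Take $u$
as in (S2). We apply Lemma~\ref{l:large} in $A_u$ to
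$$F=\Sigma'_{t_-}\cap A_u,\qquad X=A_u\cap B'_{t_-}.$$
The curve $c$ lies in $N$, so it can be isotoped off $\partial F$. By (F1), no curve
of $\partial F$ is a meridian of $A_u$. By (S2) we have $e(X\cap\Sigma_u)\ge1$.
Finally, $F$ is contained in $P'_-$. Each component of $P'_-$ lies in an annulus or
a disc of $\Sigma'_{t_-}$, and its inessential boundary curves are also inessential
in $\Sigma_{t_-}$. Its fundamental group thus has cyclic image in
$\pi_1(A_{t_-})=\pi_1(A_u)$. Hence $X$ has a large component.

Now $\Sigma_u$ is transverse to $\Sigma'_v$ for all $v\in[t_-,t_+]$, so $X$ is
isotopic to $A_u\cap B'_{t_+}$. This set is contained in $A_{t_+}\cap B'_{t_+}$,
contradicting Lemma~\ref{l:small}.

Next we show that \emph{$\chi(N(G))=-2$, and the curves of $\partial N(G)$ are
essential and are not meridians}.

Suppose that neither level is clean. Then $N$ contains a meridian of $A$ and a
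meridian of $B$. By (F1) they lie in the same component of $N$. Cap off the
inessential boundary curves of that component. By (F1) the result is not an annulus
or a pair of pants. Nor is it a once-punctured torus, whose boundary would be a
meridian of both sides. Its Euler characteristic is therefore $-2$, which means
that the component is $N(G)$ and that nothing was capped off. The curves of
$\partial N(G)$ miss a meridian of each side, so they are not meridians.

Suppose that both levels are clean. Then $e(P_-)=0$ and $e(P_+)=2$, so by (S1)
there are two saddles and $\varepsilon=-1$. The complement of $N(G)$ is divided by
the remaining curves into a subsurface isotopic into $P_-$ and a subsurface isotopic
into $\Sigma\setminus P_+$. Both have $e=0$, so $e(N(G))=2$, and all curves of
$\partial N(G)$ are essential. By (S1) none is a meridian.

It remains to make $N(G)$ invariant. For $r\in[0,1]$ put
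$$f_r=(h-t_0)+r\varepsilon\,(h\circ s-t_0).$$
Each $f_r$ vanishes on $G$. By the choice of $\varepsilon$, its differential vanishes
nowhere on $G$. The zero sets of the $f_r$ thus give an isotopy of a neighbourhood
of $G$ in $\Sigma_{t_0}$, which extends to an ambient isotopy. As
$f_1\circ s=\varepsilon f_1$, the resulting Heegaard surface contains an invariant
regular neighbourhood $\Sigma_0$ of $G$ in $f_1^{-1}(0)$. Conditions (i) and (ii) of
Definition~\ref{d:almost} hold. If $\varepsilon=1$, the function $h-t_0$ does not
vanish on $\partial\Sigma_0$ and $s$ changes its sign there, which gives (iii).

\subsection{A balanced level}

Assume now that $\Sigma$ is transverse to $\Sigma'$, that no curve of intersection is
a meridian, and that $e(\Sigma\cap A')=1$. Among the surfaces isotopic to $\Sigma$
with these properties, choose one with the fewest curves. By Lemma~\ref{l:discs} all
curves are essential in both surfaces. They cut $\Sigma$ into \emph{pieces}: some
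annuli, one piece $P\subset A'$ and one piece $Q\subset B'$, where
$\chi(P)=\chi(Q)=-1$.

A piece is an annulus, a pair of pants or a once-punctured torus. If such a surface
is compressed, one of its boundary curves comes to bound a disc. Hence no piece of
$\Sigma$ contains a meridian, and the pieces of $\Sigma'$ are incompressible in $A$
and $B$.

We claim that \emph{no region of $M$ cut along $\Sigma\cup\Sigma'$ is a product
between annular pieces $a\subset\Sigma$ and $b\subset\Sigma'$}. Otherwise, replace
$a$ by a parallel copy $b_1$ of $b$ lying just outside the region. This removes the
curves $\partial a\cup\partial a'$, and the only possible new curves are those of
$b_1\cap b_1'$. If $b'=a$, then $b_1$ and $b_1'$ lie in opposite quadrants along
$\partial a$ and are disjoint. If $b'\ne a$, then $a$ and $b'$ are distinct annuli of
$\Sigma$ and share at most one boundary curve. In that case at least three curves are
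removed and at most one, parallel to one of them, is created. The non-annular pieces
stay on the same sides, so minimality is contradicted.

By (F4), the surface $\Sigma'\cap A$ has a boundary compressing disc $\Delta$. Its
boundary consists of an arc in a piece of $\Sigma'$ and an arc in a piece of
$\Sigma$. By incompressibility, both arcs are essential in their pieces. Suppose that
one of the two pieces is an annulus. Then the arcs join two distinct curves, so the
other piece is an annulus or a pair of pants. In the first case the two annuli bound a
product region, which we have excluded. In the second case their union is a
once-punctured torus compressed by $\Delta$, so the third boundary curve of the pair
of pants is a meridian of $A$. Therefore $\Delta$ runs from $P'$ to $P$ or to $Q$. In
the same way, there is a disc in $B$ running from $Q'$ to $P$ or to $Q$.

For any such disc, take a regular neighbourhood, within its region, of the union of
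the disc and the one or two curves that it meets. Shrinking it slightly gives a
product $\Phi\times[0,1]$, where $\Phi$ is a pair of pants. This product meets
$\Sigma\cup\Sigma'$ exactly in its two ends, which are essential subsurfaces of the
two pieces. There are now two cases.

Suppose that there is a disc running between $Q$ and $P'$. After applying $s$, this
covers the case of a disc between $Q'$ and $P$. Write $\Phi_0\subset Q$ and
$\Phi_1\subset P'$ for the ends of the product. Push $\Phi_0$ across the product onto
$\Phi_1$. The new Heegaard surface contains the two disjoint essential pairs of pants
$\Phi_1$ and $\Phi_1'\subset P$. Let $\Sigma_0$ be their union. The product lies in
$A\cap B'$, so the transverse orientation from $A$ to $B$ along $\Phi_0$ is carried to
the transverse orientation from $A'$ to $B'$ along $\Phi_1$. Hence $s$ preserves the
transverse orientation on $\Sigma_0$, and (i)--(iii) hold.

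Otherwise there are discs between $P$ and $P'$ and between $Q$ and $Q'$. The component
$R$ of $A\cap A'$ containing $P$ and $P'$ is invariant. Consider the characteristic
$I$-bundle of $R$ relative to the pieces in $\partial R$. It has a component
$\Psi\times[0,1]$ with ends in $P$ and $P'$ and with $\chi(\Psi)=-1$, and no other
component of negative Euler characteristic. We use two theorems of Meeks and Scott
\cite[Section 8]{MeS}. The characteristic submanifold of a Haken manifold with
incompressible boundary can be chosen invariant under a finite group action; we apply
this to the double of $R$ along the pieces. Also, a finite group action on
$\Psi\times[0,1]$ preserving $\Psi\times\{0,1\}$ is conjugate to a product action. We
may thus assume that $\Psi\times\{1/2\}$ is invariant and that $s$ exchanges its sides.
Push $\Sigma$ onto it, and do the same for $Q$ in $B\cap B'$. The union $\Sigma_0$ of the
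two middle levels satisfies (i), and $s$ reverses its transverse orientation.

This completes the proof of Proposition~\ref{p:almost}.
\qed


\section{Proof of Theorem~\ref{t:main}}
\label{s:proof}

Sufficiency is easy. In types A and B, push the components of $L$ into different
handlebodies. They become cores, so the handlebodies remain handlebodies after surgery.
In type C, the exterior of $L$ has a splitting of genus two. In all cases $M$ has genus
at most two, hence exactly two as it is hyperbolic.

Conversely, assume that $M$ has genus two. Among all almost invariant genus-two Heegaard
surfaces choose one, $\Sigma\supset\Sigma_0$, for which the number $m$ of annuli is
minimal. If $m=0$, then $\Sigma$ is invariant. We assume that $m\ge1$.

\subsection{An invariant family of solid tori}

Remove from $M$ an invariant collar $\Sigma_0\times[-1,1]$, on which
$s(x,t)=(sx,\pm t)$, and call the result $M_1$. Let $F=\Sigma\cap M_1$. The manifold $M_1$
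consists of copies of $A$ and $B$ glued along the annuli $F$, which are incompressible
in both. So $M_1$ is irreducible and $F$ is incompressible in it.

Slide $\partial F$ in $\partial\Sigma_0\times[-1,1]$ so that it misses its image. If $s$
reverses the transverse orientation, put all curves at height $1/2$. If $s$ preserves
it, use (iii) to put the two curves of each orbit at heights $1/2$ and $-1/2$. By general
position and Lemma~\ref{l:discs}, we may then assume that $F$ meets $F'$ transversely in
curves essential in both.

An invariant regular neighbourhood $T_0$ of
$F\cup F'\cup(\partial\Sigma_0\times[-1,1])$ in $M_1$ is fibred by circles parallel to the
cores of these annuli. By Lemma~\ref{l:annuli}, its complement in $M_1$ consists of solid
tori and of two large handlebodies, one on each side of $\Sigma_0\times[-1,1]$. Let $T$ be
the union of $T_0$ and the solid tori. The fibres are homotopically non-trivial in the
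solid tori, so $T$ is an invariant Seifert fibred manifold. Absorbing the collar into
the two handlebodies, we get a decomposition
$$M=(A_0\cup_{\Sigma_0}B_0)\cup T.$$
Here $A_0$ and $B_0$ are large handlebodies of genus two, which $s$ preserves or
exchanges. Each of them meets $T$ in $m$ incompressible annuli, pairwise non-parallel on
its boundary.

Every component of $T$ is a solid torus. If not, by Lemma~\ref{l:seifert} it lies in a
ball and has an exceptional fibre. That fibre lies in one of the added solid tori, hence
in $A$ or $B$. A regular fibre on $\Sigma$ is then a power in that handlebody. It is
therefore non-trivial in $\pi_1(M)$, which is impossible in a ball.

An involution of a solid torus is conjugate to a linear one, so we may choose the
fibration of $T$ to be invariant. Its base $D$ is a union of discs, each with at most one
cone point, and $s$ acts on $D$. The curves of $\partial\Sigma_0$ give $2m$ \emph{marked
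points} on $\partial D$, a positive even number on each disc. They divide $\partial D$ into
\emph{sectors}, which face $A_0$ and $B_0$ alternately.

\subsection{Completions}

Let $\kappa$ be a family of disjoint arcs in $D$ which avoid the cone points and join the
marked points in pairs. Let $\Sigma_\kappa$ be the union of $\Sigma_0$ and the annuli over
$\kappa$, and let $A_\kappa\supset A_0$ and $B_\kappa\supset B_0$ be its sides. Call $\kappa$ a
\emph{completion} if $\Sigma_\kappa$ is a Heegaard surface. The surface $\Sigma$ gives a
completion, and the image $\kappa'$ of a completion is again one. Every completion gives an
almost invariant surface, and the minimality of $m$ implies:
\begin{enumerate}
\item[$(*)$] \emph{No arc of a completion $\kappa$ is isotopic to an arc of $\kappa'$,
relative to the marked points and the cone points.}
\end{enumerate}
Indeed, $s$ acts on an invariant disc as the identity, a rotation or a reflection, so we
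can position $\kappa$ in such a way that isotopic arcs of $\kappa$ and $\kappa'$ coincide. The
annuli over the common arcs form an invariant set. Adding them to $\Sigma_0$ preserves
(i)--(iii) and lowers $m$.

A completion cuts $D$ into regions. A region containing exactly one sector is a
\emph{cap}, and one containing exactly two is a \emph{strip}. Call an annulus of
$A_0\cap T$ or $B_0\cap T$ \emph{active} for $\kappa$ unless its sector lies in a cap without
cone point. The active annuli are exactly those which are essential in $A_\kappa$ or
$B_\kappa$.

\begin{Lemma}\label{l:active}
For any completion, at most two annuli of $A_0\cap T$ are active. The core of each is
primitive or a power in $A_0$, and it is primitive if its sector lies in a cap. If there
are two, a meridian of $A_0$ separates them. The same holds for $B_0$.
\end{Lemma}

\begin{proof}
By (F4), the union of the active annuli, if non-empty, has a boundary compressing disc in
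$A_\kappa$. If this disc lay over a region of $D$, its boundary would meet each fibre of the
corresponding boundary torus once, and the region would be a cap without cone point. So
the disc lies on the side of $A_0$. This gives a meridian of $A_0$ which meets one active core
once and misses the others.

The boundary of a regular neighbourhood of this meridian and this core is a separating
meridian. The other active cores lie in the once-punctured torus on its other side. They
are pairwise non-parallel and are not meridians, so there is at most one. By (F3), all
active cores are primitive or powers.

Finally, suppose that a power faces a cap with a cone point. Its companion solid torus and
the solid torus over the cap then give a subgroup $\langle x,y\mid x^p=y^q\rangle$, with
$p,q\ge2$, of the free group $\pi_1(A_\kappa)$. This is impossible.
\end{proof}

\begin{Lemma}\label{l:graph}
Let $m=3$ and let $\kappa$ be a completion. Then one of the six annuli of
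$(A_0\cup B_0)\cap T$ is active for neither $\kappa$ nor $\kappa'$.
\end{Lemma}

\begin{proof}
Suppose not. In each of $A_0$ and $B_0$, two of the three annuli are active for the same
completion. By Lemma~\ref{l:active}, both handlebodies satisfy the hypotheses of
Lemma~\ref{l:three}. Transfer the companion solid tori of that lemma to $T$, which remains
Seifert fibred. What is left of $A_0\cup B_0$ is a bundle over the circle with fibre a pair
of pants, and is Seifert fibred too. So $M$ is a graph manifold, a contradiction.
\end{proof}

Fix a completion $\kappa$. We distinguish three cases.

\subsection{A disc has six marked points}

Here $D$ is a single disc. By Lemma~\ref{l:active} no region contains three sectors. So the
three arcs are parallel, and the regions are a cap, two strips and a cap. Each side
already has two active annuli on its strip, so neither cap contains a cone point. The same
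holds for $\kappa'$.

If $\kappa$ and $\kappa'$ pair the marked points in the same way, their outer arcs are isotopic,
against $(*)$. If they do not, then on each side their caps are at different sectors. Every
annulus is then active for $\kappa$ or $\kappa'$, against Lemma~\ref{l:graph}. So this case does
not occur.

\subsection{A disc has four marked points}

Such a disc $D_1$ is unique, hence invariant, and $\kappa$ cuts it into a strip and two caps.
We may assume that the strip is on the side of $A_\kappa$.

Suppose first that $s$ preserves $A_0$ and $B_0$. Then $\kappa$ and $\kappa'$ pair the four
points in the same way. By $(*)$, a cap of $\kappa$ contains a cone point. Let $V$ be the solid
torus over this cap and $c$ the core of the annulus $V\cap\Sigma_\kappa$. The curve $c$ is a power
in $B_\kappa$. It is parallel to a boundary curve of an active annulus of $A_\kappa$, so it is
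primitive or a power in $A_\kappa$. By Lemma~\ref{l:seifert} it is primitive. Hence
$A_\kappa\cup V$ is a handlebody, and so is the closure of $B_\kappa\setminus V$. In other words,
moving the cone point into the strip gives another completion. This one has no cone point
in a cap of $D_1$, so it violates $(*)$.

Therefore $s$ exchanges $A_0$ and $B_0$, and the strip of $\kappa'$ is on the side of $B_0$. The
four annuli over $\partial D_1$ are all active for $\kappa$ or $\kappa'$. If $m=3$, there is a
second disc, with two marked points. By $(*)$ it has a cone point, which $\kappa$ and $\kappa'$
put on opposite sides. This contradicts Lemma~\ref{l:graph}. So $m=2$, and $T$ is a single
solid torus.

By Lemma~\ref{l:active}, the two cores on $\partial A_0$ are separated by a meridian, and each
is primitive or a power. Suppose that one is a power, with companion solid torus
$V\subset A_0$. Then $T\cup V\cup V'$ has at least two exceptional fibres, its complement is
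large, and its fibre is non-trivial in $\pi_1(M)$. This contradicts Lemma~\ref{l:seifert}.

Thus $A_0$, and with it $B_0=A_0'$, is the exterior of a trivial $2$-string tangle whose
strings are encircled by fibres. Fill $A_0\cup B_0$ along the slope of the fibre. The result
is $\S^3$, and the core of the filling is a knot in $2$-bridge position with respect to the
sphere obtained by capping off $\Sigma_0$. The involution extends linearly over the filling
and exchanges the two tangles. So $s$ is of type C.

\subsection{Every disc has two marked points}

By $(*)$, each of the $m$ discs has a cone point, which $\kappa$ and $\kappa'$ put on opposite
sides. Lemma~\ref{l:graph} gives $m\le2$. Lemma~\ref{l:active} shows that all cores are
primitive in $A_0$ and in $B_0$. Consequently, any family of arcs which puts at most one cone
point on each side is a completion.

If $s$ preserves $A_0$ and $B_0$, then $\kappa$ and $\kappa'$ agree on any invariant disc. So there
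are two discs, and $s$ exchanges them. If $s$ exchanges $A_0$ and $B_0$, it cannot exchange two
discs, for a completion with one cone point on each side would then violate $(*)$. So in that
case every disc is invariant.

Replace each component of $T$ by a solid torus whose meridian meets the fibre once. We make
corresponding choices on components exchanged by $s$. On the boundary of an invariant
component, $s$ acts linearly and preserves every slope. Hence $s$ extends to an involution
$s_0$ of the new manifold $M_0$. Complete $\Sigma_0$ by annuli through the cores of the new solid
tori, chosen equivariantly. We obtain an invariant surface whose sides are $A_0$ and $B_0$
with collars attached. It is thus a Heegaard surface of genus two, and the cores lie on it as
disjoint, non-parallel, doubly primitive curves. So $s$ is of type A if it preserves $A_0$, and
of type B otherwise.
\qed


\section{Applications to knots}
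\label{s:knots}

\subsection{Covers of genus two}

\begin{proof}[Proof of Theorem~\ref{t:knots}]
By Theorem~\ref{t:main}, it suffices to show that the covering involution $s$ leaves a genus-two
Heegaard surface $\Sigma$ invariant exactly in cases (1)--(3).

Suppose that $s$ preserves the sides of $\Sigma$. By the Riemann--Hurwitz formula it has six or two
fixed points on $\Sigma$, and the quotient is a sphere or a torus respectively. Since $Fix(s)$ is
connected, it meets each handlebody in arcs. By the equivariant loop theorem \cite{MY}, each
handlebody projects to a handlebody in which these arcs are boundary parallel. This gives (1)
or (2). Suppose that $s$ exchanges the sides. Then $Fix(s)\subset\Sigma$, and $\Sigma$ projects to a
surface of Euler characteristic $-1$ bounded by $K$, whose exterior is a copy of $A$. This
gives (3).

Conversely, a $3$-bridge sphere and a $(1,1)$-torus lift to invariant Heegaard surfaces of genus
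two. Moreover, $M(K,2)$ is the union of two copies of $\S^3$ cut along any spanning surface of $K$.
So a surface as in (3) also lifts to an invariant Heegaard surface of genus two.
\end{proof}

\begin{remark}\label{r:downstairs}
The knots in case (4) can be described in the quotient.

In type A, the involution $s_0$ is not hyperelliptic, since a hyperelliptic involution of a genus-two
surface preserves every curve up to isotopy. So $K$ arises from a $(1,1)$-knot in a manifold of genus
at most one by a single Dehn surgery, along a curve of the splitting torus which misses the knot.

In type B, the invariant surface projects to a surface of Euler characteristic $-1$ whose exterior is
a handlebody. A component of $L$ reversed by $s_0$ projects to an arc of this surface, and the surgery
replaces the band around that arc by a rational tangle. Any other component projects to a circle
in the surface, along which one performs Dehn surgery.

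In type C, the involution $s_0$ is a strong inversion of $L$, and $K$ arises from the trivial knot by one
rational tangle replacement.
\end{remark}

\subsection{Tunnel number one knots}

\begin{proof}[Proof of Corollary~\ref{c:tunnel}]
The genus of $M(K,2)$ is at most three by \cite[Section 2]{JP}. It is at least two, because only knots of
bridge index at most two are covered by $\S^3$ or by lens spaces \cite{HR}. It equals two in the listed
cases: the converse part of the previous proof did not use hyperbolicity.

Assume now that the genus is two. We recall from \cite{JP} that a $3$-bridge knot of tunnel number one is
a $(1,1)$-knot. If $K$ is not $\pi$-hyperbolic, it is a torus knot, a satellite knot or a Montesinos knot with
three tangles \cite[Section 3]{JP}. In each case it is a $(1,1)$-knot; for satellites this is proved in
\cite{MS}. If $K$ is $\pi$-hyperbolic, apply Theorem~\ref{t:knots}. Case (1) implies case (2). Moreover $K$
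bounds no once-punctured torus, since tunnel number one knots of genus one are $2$-bridge knots or
satellites \cite{S2}.

Finally, \cite[Theorem 1.1]{RV} provides infinitely many hyperbolic tunnel number one knots which bound
free once-punctured Klein bottles and are not $(1,1)$-knots.
\end{proof}

\subsection{Covers with no invariant surface of genus two}

\begin{proof}[Proof of Theorem~\ref{t:exotic}]
Let $L$ be the hyperbolic $2$-bridge knot $7_4$, drawn as the plat closure of
$\sigma_2^3\sigma_1^{-1}\sigma_2^3$. Let $s_0$ be the half-turn about the horizontal line, in the plane of the
diagram, through the middle crossing. It is a strong inversion of $L$ which exchanges the upper and lower
tangles.

The three involutions of the bridge sphere which permute its four punctures in pairs extend over both
tangles. They give an action of $(\ZZ/2\ZZ)^2$ on $(\S^3,L)$. Let $t_1$ be the element which exchanges the upper
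bridges and reverses each lower bridge, and define $t_2$ symmetrically. These are distinct elements. They are
the hyperelliptic involutions of the splittings given by the upper and the lower tunnel respectively. As
$s_0$ exchanges these tunnels, it conjugates $t_1$ to $t_2$ up to isotopy.

By Kobayashi's classification \cite{K}, any other unknotting tunnel of $L$ forms, together with the upper or
the lower one, the pair of tunnels of a $(1,1)$-decomposition. The two splittings of such a pair have the same
hyperelliptic involution (see \cite[Section 4.1]{RS} or \cite[Section 2]{BS}). So every genus-two splitting of
the exterior of $L$ has hyperelliptic involution isotopic to $t_1$ or $t_2$.

By \cite{MR,FP}, there is a finite set of slopes with the following property. If $r$ is at distance at least
two from all of them, then the manifold $M$ obtained by $r$-surgery on $L$ is hyperbolic, and each of its
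genus-two Heegaard surfaces is isotopic to a Heegaard surface of the exterior of $L$. There are such slopes
with arbitrarily large odd numerator. Fix one. The involutions above extend to $M$; let $s$ be the extension
of $s_0$. By \cite{Mo}, $s$ is the covering involution of a link $K_r$ in $\S^3$. It is a knot, since $H_1(M)$ has
odd order.

The manifold $M$ has genus two. A finite group acting effectively on $M$ injects into the outer automorphism
group of $\pi_1(M)$, by a theorem of Borel (see \cite{CR}). So $t_1$ and $t_2$ are not isotopic in $M$, and $s$
commutes up to isotopy with neither of them. But a diffeomorphism preserving a genus-two Heegaard surface
commutes up to isotopy with its hyperelliptic involution. Hence $s$ preserves no such surface. The order of
$H_1(M)$ takes infinitely many values, so there are infinitely many distinct knots $K_r$.
\end{proof}

\end{document}
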